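\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\e}{\varepsilon}

\title{Nonlinear stochastic time-fractional diffusion equations on $\R$:
almost sure exponential growth, Lyapunov exponents and intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
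\begin{minipage}{5in}
\footnotesize\textbf{Abstract:}
We consider the time-fractional diffusion equation of order $\beta\in\,]0,2[$ on $\R$ with the noise term $I_t^{\lceil\beta\rceil-\beta}[\rho(u)\dot W]$, where $\dot W$ is space-time white noise and $\rho$ is Lipschitz with $|\rho(u)|\ge l|u|$. For $\beta=1$ and linear $\rho$ this is the parabolic Anderson model, whose typical values decay exponentially. We prove that for every $\beta\ne1$, at every noise level, the solution grows exponentially almost surely. Consequently the upper moment Lyapunov exponents of all orders $p>0$ are positive. In particular, full intermittency in the sense $m_1=0<m_2$, left open by L.~Chen, fails for all slow and all fast diffusion equations. For linear $\rho$ we prove that $t^{-1}\log|u(t,x)|$ converges to a positive constant, that the moment Lyapunov exponent $m_p$ exists for every real $p>0$, and that $m_p/p$ is nevertheless strictly increasing on $[2,\infty[$.
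\end{minipage}
\end{center}

\section{Introduction}

A medium has \emph{memory} if its present response depends on its whole history. Viscoelastic solids and porous media that trap a diffusing substance are standard examples. They are commonly described by replacing the time derivative in the heat or wave equation by a derivative of fractional order; see \cite{Mainardi}. In this paper we ask what happens over a long time when such a medium is exposed to multiplicative noise. The equation is the one studied by Chen \cite{Chen}:
\begin{equation}\label{E:spde}
\left({}_tD_*^\beta-\frac{\partial^2}{\partial x^2}\right)u(t,x)
=I_t^{\lceil\beta\rceil-\beta}\left[\rho(u(t,x))\dot W(t,x)\right],\qquad t>0,\ x\in\R .
\end{equation}
Here $\beta\in\,]0,2[$, $\dot W$ is space-time white noise,
\[
I_t^rf(t)=\frac1{\Gamma(r)}\int_0^t(t-s)^{r-1}f(s)\,\ud s,\qquad I_t^0f=f,
\]
and ${}_tD_*^\beta=I_t^{\lceil\beta\rceil-\beta}\partial_t^{\lceil\beta\rceil}$ is the Caputo derivative. One speaks of \emph{slow diffusion} if $\beta<1$ and of \emph{fast diffusion} if $\beta>1$. The value $\beta=1$ gives the \emph{stochastic heat equation} (SHE).

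For constant initial data, the \emph{upper moment Lyapunov exponents} are
\[
\overline m_p:=\limsup_{t\to\infty}\frac1t\log\E\left[|u(t,x)|^p\right],\qquad p>0,
\]
and we write $m_p$ when the limit exists. For the SHE with $\rho(u)=\lambda u$ the picture is classical. A positive solution stays positive \cite{Mueller}, so $m_1=0$, while $m_2>0$. By convexity, $m_p/p$ is then strictly increasing for $p\ge2$ \cite{CM,Kh}. The growth of the moments comes entirely from rare peaks, and a typical value of the solution decays exponentially \cite{ACQ,BG}.

For $\beta\neq1$, the known results concern moments of order $p\ge2$. Exponential moment bounds were obtained in \cite{Chen}, by Mijena and Nane \cite{MN}, and by Chen, Hu and Nualart \cite{CHN}. For linear $\rho$, Chen, Guo and Song \cite{CGS} computed $m_2$ and found the order of growth in $p$ of the higher exponents. In \cite{Chen} the solution is called \emph{fully intermittent} if $m_1=0$ and the second moment grows exponentially, and full intermittency of the slow and fast diffusion equations is left as an open problem. To our knowledge, neither the first absolute moment nor the size of a typical sample path has been determined.

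We show that the classical picture is special to $\beta=1$. For every $\beta\neq1$ and every Lipschitz $\rho$ with $|\rho(u)|\ge l|u|$, $l>0$, we prove that
\begin{equation}\label{E:intro}
\liminf_{t\to\infty}\frac1t\log\int_0^t\!\!\int_{-t}^tu(s,x)^2\,\ud x\,\ud s>0\qquad\text{a.s.}
\end{equation}
It follows that $\overline m_p>0$ for all $p>0$, so the open problem has a negative answer for all $\beta\ne1$. For linear $\rho$ we obtain a pointwise result: there is a constant $\Lambda>0$ such that $|u(t,x)|=e^{\Lambda t+o(t)}$ in probability. Thus the exponent of a typical path is negative at $\beta=1$ and positive at every other $\beta\in\,]0,2[$. We also prove that all the exponents $m_p$ exist and that $m_p/p$ is strictly increasing on $[2,\infty[$, which is the definition of intermittency in \cite{Kh,MN}. This needs a new proof, because the usual convexity argument starts from $m_1=0$.

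Here is the heuristic reason for \eqref{E:intro}. Put $\gamma=\lceil\beta\rceil-\beta$. A nonzero Fourier mode of the Green function decays only like $t^{\gamma-1}$. So noise injected at time $0$ leaves a remnant of size $t^{\gamma-1}$ at time $t$, and there are too many modes for later noise to cancel them all. On the other hand, in one space dimension the noise amplifies a given profile by a factor $A$ with probability at least $A^{-1-o(1)}$. The best of $t$ attempts gains a factor of about $t$. The net gain is $t^\gamma$, and the process then starts again from a higher level. Only for $\gamma=0$ is there no gain.

Let us mention the closest earlier work and the ideas that we borrow. Foondun \cite{Foondun} used the polynomial decay of the Mittag-Leffler function to show that, on a bounded interval, the second moment of the slow diffusion equation cannot decay exponentially; see \cite{DHKT} for a related result on ordinary equations. Lower bounds on moments of order $p\in\,]1,2[$ through martingale inequalities go back at least to Chong and Kevei \cite{CK}. The rotation of two independent Gaussian inputs in Lemma \ref{L:small} is a device used by Kane \cite{Kane} for polynomials. The shift of the noise in a long box at the end of Section \ref{S:linear} comes from the theory of directed polymers; see Lacoin \cite{Lacoin}. Our results differ from those in \cite{Chen,CGS,CHN,Foondun,MN} in three ways: (1) they describe sample paths; (2) they cover moments of every order $p>0$; (3) in the linear case they give limits for all these moments. No Markov property, comparison principle or Feynman--Kac formula is used.

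Several questions remain. We do not know the value of $\Lambda$, or its order of magnitude as $\beta\uparrow1$. We do not prove strict monotonicity of $m_p/p$ for $p<2$. For nonlinear $\rho$ we do not prove growth at a fixed point or existence of the limits.

\bigskip
Section \ref{S:note} fixes the notation, and Section \ref{S:main} states the results. Section \ref{S:green} contains two estimates on the Green functions. The nonlinear equation is treated in Section \ref{S:growth}, and the linear one in Section \ref{S:linear}.

\section{Some preliminaries and notation}\label{S:note}

Unless stated otherwise, $\beta\in\,]0,2[\,\setminus\{1\}$. We put
\[
n:=\lceil\beta\rceil,\qquad \gamma:=n-\beta\in\,]0,1[\,,\qquad \theta:=2n-1-\beta/2>1/2 .
\]
Let $E_{\beta,r}(z)=\sum_{k\ge0}z^k/\Gamma(\beta k+r)$ be the Mittag-Leffler function, and let $\widehat f(\xi)=\int_\R e^{-i\xi x}f(x)\ud x$. The Green functions $G$ and $G^*$ vanish for $t\le0$, and for $t>0$ they are given by
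\begin{equation}\label{E:FT}
\widehat G(t,\xi)=t^{n-1}E_{\beta,n}(-t^\beta\xi^2),\qquad
\widehat{G^*}(t,\xi)=E_{\beta,1}(-t^\beta\xi^2).
\end{equation}
They coincide when $\beta<1$. The initial position $u_0$ and velocity $u_1$ belong to $L^\infty(\R)$ and are not both zero, with the convention that $u_1=0$ if $\beta<1$. Set $J_0(t,\cdot)=G^*(t,\cdot)*u_0+G(t,\cdot)*u_1$. As in \cite{Chen}, equation \eqref{E:spde} means
\begin{equation}\label{E:mild}
u(t,x)=J_0(t,x)+\int_0^t\!\!\int_\R G(t-s,x-y)\rho(u(s,y))\,W(\ud s,\ud y).
\end{equation}
The integral is that of Walsh \cite{Walsh}, and $(\calF_t)$ is the augmented filtration of $W$.

We assume throughout that
\begin{equation}\label{E:H}
\text{$\rho$ is Lipschitz and $|\rho(x)|\ge l|x|$ for some $l>0$ and all $x\in\R$.}
\end{equation}
With $\varsigma:=|\rho(0)|$, this implies
\begin{equation}\label{E:rho}
c(\varsigma+|x|)\le|\rho(x)|\le C(\varsigma+|x|).
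\end{equation}
The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We write $\Norm{X}_p=(\E|X|^p)^{1/p}$ for $p>0$, and $\Norm{X}_0=\exp(\E\log|X|)$. The symbol $\Norm{\cdot}$ without subscript is the norm of $L^2(\R)$, and $\star$ is convolution in space and time.

By \cite[Theorems 3.1 and 3.4]{Chen}, equation \eqref{E:mild} has a unique random field solution, and
\begin{equation}\label{E:mom}
\sup_{x\in\R}\Norm{u(t,x)}_p\le C_p\left(1+\Norm{u_0}_{L^\infty}+\Norm{u_1}_{L^\infty}\right)e^{C_pt},\qquad p\ge2 .
\end{equation}
We use two standard tools for random variables with values in a Hilbert space. The first is the two-sided Burkholder--Davis--Gundy (BDG) inequality for continuous martingales, valid for all $p>0$ with constants depending only on $p$ \cite{KS}. The second is hypercontractivity: $\Norm{F}_p\le(p-1)^{k/2}\Norm{F}_2$ if $p\ge2$ and $F$ is in the $k$-th Wiener chaos \cite{Janson}.

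\section{Main results}\label{S:main}

\begin{theorem}[Almost sure exponential growth]\label{T:growth}
Suppose that $\beta\in\,]0,2[\,\setminus\{1\}$ and that $\rho$ satisfies \eqref{E:H}. There is a constant $\Lambda_*=\Lambda_*(\beta,\rho)>0$ such that, for all nonzero bounded initial data,
\[
\liminf_{t\to\infty}\frac1{2t}\log\int_0^t\!\!\int_{-t}^tu(s,x)^2\,\ud x\,\ud s\ge\Lambda_*\qquad\text{a.s.}
\]
\end{theorem}

By \eqref{E:mom} the growth is at most exponential. Theorem \ref{T:growth} is proved in Section \ref{S:growth}. It has the following consequence for moments.

\begin{theorem}[Growth of all moments]\label{T:mom}
Under the assumptions of Theorem \ref{T:growth}, if the initial data are constant, then
\[
\overline m_p\ge p\Lambda_*>0\qquad\text{for all $p>0$.}
\]
In particular, for $\beta\in\,]0,2[$ and $\rho(0)=0$, we have $m_1=0$ if and only if $\beta=1$.
\end{theorem}

\begin{proof}
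By Jensen's inequality we may take $p<1$. Let $t\ge2$ and $w(x)=e^{-|x|/t}$. Write $|f|_q=(\int_0^t\int_\R|f|^q)^{1/q}$, and put $\widetilde G(s,x)=G(s,x)e^{|x|/t}$. The estimate \eqref{E:G} below gives $|\widetilde G|_3\le t^C$.

For $A>0$, let $I^A$ be the stochastic integral in \eqref{E:mild}, with $\rho(u)$ set to zero after the time $r$ at which $\int_0^r\int_\R w^2\rho(u)^2$ first exceeds $A^2$. Since $w(x)G(s,x-y)\le\widetilde G(s,x-y)w(y)$, the BDG and Young inequalities give
\[
\E\,|wI^A|_3^3\le C|\widetilde G|_3^3A^3 .
\]
On the event $\{|w\rho(u)|_2\le A\}$ we have $u=J_0+I^A$ on $[0,t]\times\R$. By \eqref{E:mom}, $|w\rho(u)|_2\le2^{\lfloor t^2\rfloor}$ with probability tending to one. Markov's inequality and a union bound over $A=2^j$, $0\le j\le t^2$, now show that
\[
|wu|_3\le t^C(1+|wu|_2)
\]
with probability tending to one. Fix $\Lambda'\in\,]0,\Lambda_*[$. By Theorem \ref{T:growth}, also $|wu|_2\ge e^{\Lambda't}$ with probability tending to one. H\"older's inequality gives $|wu|_2\le|wu|_p^r\,|wu|_3^{1-r}$ for some $r\in\,]0,1[$. Hence $|wu|_p\ge t^{-C}e^{\Lambda't}$ on the intersection of the two events. For large $t$ we obtain
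\[
\frac{2t}p\int_0^t\E|u(s,0)|^p\,\ud s=\E\,|wu|_p^p\ge t^{-C}e^{p\Lambda't},
\]
and so $\overline m_p\ge p\Lambda'$. Finally, if $\beta=1$ and $\rho(0)=0$, then $u$ keeps the sign of $u_0$ \cite{Mueller,Shiga}, so $\E|u(t,x)|=|u_0|$.
\end{proof}

For linear $\rho$ we can say much more.

\begin{theorem}[Lyapunov exponents and intermittency]\label{T:linear}
Suppose that $\beta\in\,]0,2[\,\setminus\{1\}$, that $\rho(u)=\lambda u$ with $\lambda\ne0$, and that the initial data are constant and nonzero. Fix $x\in\R$.\\
(1) There is a constant $\Lambda>0$ such that
\[
\lim_{t\to\infty}\frac1t\log|u(t,x)|=\Lambda
\]
in $L^q(\Omega)$ for every $q<\infty$, and almost surely along every arithmetic progression of times. Moreover, $\Norm{\log|u(t,x)|-\E\log|u(t,x)|}_q\le C_q\sqrt t$ for large $t$.\\
(2) For every real $p>0$, the limit $m_p$ exists and $p\Lambda\le m_p<\infty$.\\
(3) The function $p\mapsto m_p/p$ is strictly increasing on $[2,\infty[$.\\
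The numbers $\Lambda$ and $m_p$ do not depend on the initial data and are proportional to $|\lambda|^{2/\theta}$.
\end{theorem}

\section{Some properties of the Green functions}\label{S:green}

We recall the following facts from \cite[Lemma 4.1]{Chen} and its proof. One has $G(t,x)=t^{n-1-\beta/2}G(1,x/t^{\beta/2})$. The function $G(1,\cdot)$ is continuous, even, and nonincreasing on $\R_+$. As $|x|\to\infty$, it is asymptotic to a positive multiple of $\psi(x)^{-\nu}e^{-\psi(x)}$, where
\[
\psi(x)=b|x|^\alpha,\qquad b=b(\beta)>0,\qquad\alpha=\frac2{2-\beta}>1,\qquad\nu=n-\frac{1+\beta}2>0 .
\]
In particular $G(1,\cdot)$ is strictly positive, and
\begin{equation}\label{E:G}
G(t,x)\asymp t^{n-1-\beta/2}\left(1+t\psi(x/t)\right)^{-\nu}e^{-t\psi(x/t)},\qquad
\Norm{G(t,\cdot)}^2=\Norm{G(1,\cdot)}^2\,t^{\theta-1}.
\end{equation}

The first lemma concerns high frequencies. The inequality $a<2\gamma/3$ is what will matter.

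\begin{lemma}\label{L:high}
There are $a\in\,]0,2\gamma/3[$ and $\kappa\ge1$ with $a\kappa\le1$ such that, for all $N,D\ge1$ and $\xi\neq0$,
\begin{gather}
\int_0^D\ud t\int_{|\xi|>N}\ud\xi\;\widehat G(t,\xi)^2\le C(D^a/N)^\kappa,\label{E:h1}\\
\int_0^D\ud t\,\sup_{|\xi|>N}\left(\widehat G(t,\xi)^2+\widehat{G^*}(t,\xi)^2\right)\le C(D^a/N)^\kappa+C/N,\label{E:h2}\\
\int_0^\infty\ud t\;t^{\beta-1}\left|E_{\beta,\beta}(-t^\beta\xi^2)\right|\le C\xi^{-2}.\label{E:h3}
\end{gather}
\end{lemma}

\begin{proof}
For $\beta<2$ one has $E_{\beta,r}(-x)=x^{-1}/\Gamma(r-\beta)+O(x^{-2})$ as $x\to+\infty$; see \cite[Theorem 1.4]{Podlubny}. For $r=\beta$ the first term vanishes, which gives \eqref{E:h3}. For $s\in[1/2,1]$ we also get
\[
\widehat G(t,\xi)^2\le Ct^{2n-2-2s\beta}|\xi|^{-4s}.
\]
If $2s\beta<2n-1$, this proves \eqref{E:h1}, and the part of \eqref{E:h2} that concerns $G$, with
\[
\kappa=4s-1,\qquad a=(2n-1-2s\beta)/\kappa .
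\]
When $\gamma>1/2$ we take $s=1$, so that $a=(2\gamma-1)/3$. When $\gamma\le1/2$, the number $(2n-1)/(2\beta)$ lies in $]1/2,1]$, and taking $s$ just below it makes $a$ as small as we wish. Finally $G^*=G$ if $\beta<1$, while for $\beta>1$ we have $\int_0^\infty(1+t^\beta N^2)^{-2}\ud t=CN^{-2/\beta}\le C/N$.
\end{proof}

The second lemma is needed only for the linear equation. In the terminology of \cite[Section 5]{Chen}, it says that $G^2$, suitably normalized, is its own reference kernel. Let $\calL_k$ be the space-time convolution of $k+1$ copies of $G^2$.

\begin{lemma}\label{L:3G}
The kernel $\calG(t,x)=t^{1-\theta}G(t,x)^2$ satisfies $\calG(s,\cdot)*\calG(r,\cdot)\le C\calG(s+r,\cdot)$ for all $s,r>0$. Consequently,
\begin{equation}\label{E:Lk}
\calL_k(t,x)\le\frac{C^{k+1}t^{k\theta}}{\Gamma((k+1)\theta)}\,G(t,x)^2,\qquad k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $B(y,v)=\psi(y)-\psi(v)-\psi'(v)(y-v)\ge0$. For $v>0$, Taylor's formula and convexity give
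\begin{equation}\label{E:B}
B(y,v)\ge\begin{cases}cv^{\alpha-2}(y-v)^2&\text{if $|y-v|\le v/2$,}\\
cv^{\alpha-1}|y-v|&\text{if $|y-v|\ge v/2$.}\end{cases}
\end{equation}
We may assume $s\le r$ and $x\ge0$. Put $t=s+r$, $v=x/t$, $v_1=y/s$ and $v_2=(x-y)/r$. Then $r\asymp t$ and
\[
s\psi(v_1)+r\psi(v_2)=t\psi(v)+sB(v_1,v)+rB(v_2,v).
\]
Moreover,
\[
(1+r\psi(v_2))^{-\nu}e^{-rB(v_2,v)}\le C(1+t\psi(v))^{-\nu}.
\]
This is clear if $|v_2|\ge v/2$, and otherwise $B(v_2,v)\ge c\psi(v)$ by \eqref{E:B}. Using \eqref{E:G} and rescaling $y$ by $s^{\beta/2}$, we find that
\[
\int_\R G(s,y)^2G(r,x-y)^2\ud y\le Cs^{\theta-1}G(t,x)^2\,\sup_{v\ge0}\int_\R(1+\psi(y))^{-2\nu}e^{-2B(y,v)}\ud y .
\]
The last integral is bounded for $v\le1$. For $v\ge1$, by \eqref{E:B}, it is at most
\[
C+Cv^{-2\nu\alpha+1-\alpha/2}=C+Cv^{\alpha(1/2-\theta)}\le C .
\]
This proves the first claim. The bound \eqref{E:Lk} follows by induction from the Beta integral.
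\end{proof}

\section{Proof of Theorem \ref{T:growth}}\label{S:growth}

We shall show that a localized quadratic variation of the noise term quadruples in a time which is bounded on average. The theorem is deduced at the end of the section. No constant in this section depends on the initial data.

With $a$ as in Lemma \ref{L:high}, fix $\eta\in\,]0,1/2[$ so small that
\begin{equation}\label{E:eta}
\tfrac32(a+2\eta)\le\gamma-2\eta,\qquad\text{and put}\qquad p:=\frac1{1-\eta}\in\,]1,2[\,,\qquad\e:=\frac\eta{100}.
\end{equation}
Let $T\ge1$, to be fixed in Proposition \ref{P:occ}, and let $\varphi(x)=1/\cosh(x/T^{\beta/2})$. Then
\[
|\varphi'|\le\varphi,\qquad|\varphi''|\le\varphi,\qquad\left|\log\frac{\varphi(x)}{\varphi(y)}\right|\le\frac{|x-y|}{T^{\beta/2}} .
\]
Define
\[
U:=\varphi u,\qquad V:=\varphi\rho(u),\qquad\calQ(t):=\int_0^t\Norm{V(s)}^2\ud s .
\]
By \eqref{E:mom}, $\calQ$ is continuous and has finite moments.

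The first result expresses amplification by the noise. Since $p<2$, it says that $V$ cannot remain small for a long time.

\begin{proposition}\label{P:occ}
One can choose $T$ so that the following holds. If $A>0$ and $\sigma\le\tau\le\infty$ are stopping times with $\int_\sigma^\tau\Norm{V(s)}^2\ud s\le A^2$, then for all integers $q\ge1$,
\[
\E\left[\left(\int_\sigma^\tau\Norm{V(s)}^p\ud s\right)^q\,\Big|\,\calF_\sigma\right]\le C_qA^{pq}.
\]
\end{proposition}

\begin{proof}
Let $\Delta_i=[iT,(i+1)T]$. Write $\E_i$ and $P_i$ for conditioning on $\calF_{iT}$, and put
\[
R_i=\left(\int_{\Delta_i}\Norm{V(s)}^2\ud s\right)^{1/2},\qquad y_i=\E_iR_i^p,\qquad z_i=\E_iR_{i+1}^p=\E_iy_{i+1}.
\]

\emph{Step 1: for large $T$, we have $z_i\ge4y_i$.} Regard the restriction of $U$ to $\Delta_{i+1}\times\R$ as an element of $L^2(\Delta_{i+1}\times\R)$. Its norm is at most $R_{i+1}/l$. Its conditional expectations given $\calF_s$ form a continuous martingale. By \eqref{E:mild}, the quadratic variation of this martingale over $\Delta_i$ is
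\[
\int_{\Delta_i}\ud s\int_\R\ud y\;V(s,y)^2\int_{\Delta_{i+1}}\ud t\int_\R\ud x\;G(t-s,x-y)^2\frac{\varphi(x)^2}{\varphi(y)^2}.
\]
By scaling, the inner double integral is at least
\[
T^\theta\min_{r\in[0,1]}\int_r^{r+1}\ud t\int_\R\ud x\;G(t,x)^2e^{-2|x|}=cT^\theta .
\]
Since $p>1$, the Doob and BDG inequalities give $z_i\ge cT^{\theta p/2}y_i$, with $c$ independent of $T$. We fix $T$ so that $cT^{\theta p/2}\ge4$.

\emph{Step 2: we have $\E_iR_i^2\le Cy_i^{2/p}$ and $\E_iR_{i+1}^2\le Cz_i^{2/p}$.} Let $\Delta$ be $\Delta_i$ or $\Delta_i\cup\Delta_{i+1}$, and let $f(t)=\E_i\Norm{U(t)}^2$. By the It\^o isometry, \eqref{E:rho} and \eqref{E:G},
\[
f(t)\le\Norm{\E_iU(t)}^2+C\int_{iT}^t(t-s)^{\theta-1}\left(\varsigma^2+f(s)\right)\ud s,\qquad t\in\Delta .
\]
Multiply by $e^{-L(t-iT)}$ with $L$ large, integrate over $\Delta$, and absorb the last term. Together with \eqref{E:rho} and Jensen's inequality, this gives
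\[
\E_i\int_\Delta\Norm{V}^2\le C\left(\varsigma^2+\int_\Delta\Norm{\E_iU}^2\right)\le C\left(\E_i\left[\Big(\int_\Delta\Norm{V}^2\Big)^{1/2}\right]\right)^2 .
\]
Both claims follow, the second because $y_i\le z_i$.

\emph{Step 3: the case $q=1$.} By Step 2, $\E_iy_{i+1}^{2/p}\le Cz_i^{2/p}$. As $2/p>1$, there is a constant $L\ge1$ with $\E_i[y_{i+1}\wedge Lz_i]\ge z_i/2$. Put $B=8LA^p$. On $\{0<y_i\le2A^p\}$, Step 1 gives
\[
\E_i[y_{i+1}\wedge B]\ge\E_i[y_{i+1}\wedge4Ly_i]\ge\frac{4y_i}{z_i}\,\E_i[y_{i+1}\wedge Lz_i]\ge2y_i .
\]
On $\{y_i>2A^p\}$, Step 2 and the Paley--Zygmund inequality give $P_i(R_i>A)\ge c$. So in all cases,
\begin{equation}\label{E:drift}
\E_i(R_i\wedge A)^p\le y_i\wedge2A^p\le\E_i\left[y_{i+1}\wedge B-y_i\wedge B\right]+CA^pP_i(R_i>A).
\end{equation}
Let $i_0=\lceil\sigma/T\rceil$ and $i_1=\inf\{i\ge i_0:R_i>A\}$. The event $\{i_0\le i\le i_1\}$ belongs to $\calF_{iT}$, so we may sum \eqref{E:drift} over these $i$. The first term on the right telescopes, and $R_i>A$ holds for at most one of these $i$. Hence
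\[
\E\left[\sum_{i_0\le i\le i_1}(R_i\wedge A)^p\,\Big|\,\calF_\sigma\right]\le CA^p .
\]
Since $\tau\le(i_1+1)T$, H\"older's inequality on each interval $\Delta_i\cap[\sigma,\tau]$ gives
\[
\int_\sigma^\tau\Norm{V}^p\le T^{1-p/2}\Big(A^p+\sum_{i_0\le i\le i_1}(R_i\wedge A)^p\Big).
\]

\emph{Step 4: higher moments.} Put $X_t=\int_0^t1_{[\sigma,\tau]}\Norm{V}^p$. For any stopping time $\sigma'$, Step 3 applied to $\sigma\vee\sigma'$ and $\tau\vee\sigma'$ gives $\E[X_\infty-X_{\sigma'}|\calF_{\sigma'}]\le CA^p$. The identity
\[
(X_\infty-X_{\sigma'})^q=q\int_{\sigma'}^\infty(X_\infty-X_t)^{q-1}\ud X_t
\]
and induction then give $\E[(X_\infty-X_{\sigma'})^q|\calF_{\sigma'}]\le q!\,(CA^p)^q$. This is Khasminskii's argument.
\end{proof}

The second result expresses the memory. Let $P_N$ be the orthogonal projection of $L^2(\R)$ onto the frequencies $|\xi|\le N$, and let $P_N^\perp=\mathrm{Id}-P_N$. We have
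\begin{equation}\label{E:bern}
\sup_x|P_Nf(x)|^2\le\frac N\pi\Norm{f}^2 .
\end{equation}
For $K\ge1$, define a continuous martingale with values in the range of $P_K$ by
\[
M^K_t(x):=P_K(\varphi u_{n-1})(x)+\int_0^t\!\!\int_\R\frac{\sin K(x-y)}{\pi(x-y)}V(s,y)\,W(\ud s,\ud y).
\]
Its quadratic variation is $(K/\pi)\calQ(t)$. For a predictable field $\Phi$, write
\[
I[\Phi](t,x):=\int_0^t\!\!\int_\R G(t-s,x-y)\Phi(s,y)\,W(\ud s,\ud y).
\]
Fix a smooth probability density $\varrho$ with support in $]0,1[$.

\begin{lemma}\label{L:local}
Almost surely, the following hold for all integers $N,K\ge1$.\\
(i) For all $\tau\ge0$ and $\ell\ge1$,
\[
\Norm{\frac1\ell\int\varrho\Big(\frac{s-\tau}\ell\Big)M^K_s\,\ud s}\le CK^2\ell^{-\gamma}\int_0^{\tau+\ell}\Norm{V(s)}\ud s .
\]
(ii) For all $t\ge1$,
\[
\int_0^t\Norm{P_N^\perp(U-I[V])(s)}^2\ud s\le C\left(\Norm{\varphi u_0}+\Norm{\varphi u_1}\right)^2\left[\Big(\frac{t^a}N\Big)^\kappa+\frac1N\right]+\frac{C\calQ(t)}{N^2}.
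\]
\end{lemma}

\begin{proof}
Let $\chi(x)=\varphi(x)e^{-i\xi x}$. Integrating the series in \eqref{E:FT} term by term, we get
\[
G(t)*\chi=t^{n-1}\chi+I_t^\beta[G*\chi''],\qquad G^*(t)*\chi=\chi+I_t^\beta[G^**\chi''].
\]
Put
\[
F=\widehat{\varphi''u}-2i\xi\,\widehat{\varphi'u},\qquad M_t(\xi)=\widehat{\varphi u_{n-1}}(\xi)+\int_0^t\!\!\int_\R e^{-i\xi y}V(s,y)\,W(\ud s,\ud y).
\]
Integrate \eqref{E:mild} against $\chi$ and use the stochastic Fubini theorem, which \eqref{E:mom} justifies. For almost every $(t,\xi)$, this gives
\begin{equation}\label{E:volt}
\widehat U=\widehat{\varphi u_0}+t\,\widehat{\varphi u_1}+I_t^\beta\big[F-\xi^2\widehat U\big]+I_t^{n-1}[M-M_0].
\end{equation}
Differentiating $n-1$ times in $t$, in the sense of distributions, we obtain
\[
M=\partial_t^{n-1}\widehat U-I_t^{1-\gamma}\big[F-\xi^2\widehat U\big].
\]
Restrict this to $|\xi|\le K$, where $M_t$ is the Fourier transform of $M^K_t$, and integrate against $\ell^{-1}\varrho((t-\tau)/\ell)$. The first term has norm at most $C\ell^{-n}\int_\tau^{\tau+\ell}\Norm{U}$. For the second term, $F-\xi^2\widehat U$ has norm at most $CK^2\Norm{U}$ in $L^2([-K,K])$, and
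\[
\frac1\ell\int_s^\infty\varrho\Big(\frac{t-\tau}\ell\Big)(t-s)^{-\gamma}\ud t\le C\ell^{-\gamma}1_{\{s\le\tau+\ell\}} .
\]
Since $\Norm{U}\le\Norm{V}/l$, this proves (i).

For fixed $\xi$, \eqref{E:volt} is a linear Volterra equation for $\widehat U$, with $F$ regarded as given. Its solution is
\[
\widehat U=\widehat{G^*}\,\widehat{\varphi u_0}+\widehat G\,\widehat{\varphi u_1}+\widehat{I[V]}+\int_0^t(t-s)^{\beta-1}E_{\beta,\beta}\big(-(t-s)^\beta\xi^2\big)F(s,\xi)\,\ud s .
\]
We bound the first two terms by \eqref{E:h2}. By \eqref{E:h3} and Young's inequality in time, the last term has norm at most $C\xi^{-2}\Norm{F(\cdot,\xi)}_{L^2([0,t])}$ in $L^2([0,t])$. Its squared norm over $[0,t]\times\{|\xi|>N\}$ is therefore at most $CN^{-2}\calQ(t)$. This proves (ii).
\end{proof}

We now divide time into epochs. Fix $A_0>0$, and put $A_j=2^jA_0$,
\[
\tau_0=0,\qquad\tau_j=\inf\{t:\calQ(t)\ge A_j^2\}\quad(j\ge1),\qquad V_j=V1_{]\tau_j,\tau_{j+1}]} .
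\]
Then $\int_0^\infty\Norm{V_j}^2\le4A_j^2$. On $\{\tau_j<\infty\}$, let $\ell_j=\tau_{j+1}-\tau_j$. Define the real martingales
\[
X^{K,j}_t=\int_0^t\!\!\int_\R M^K_s(y)V_j(s,y)\,W(\ud s,\ud y),\qquad
\widetilde X^{K,j}_t=\int_0^t\!\!\int_\R M^K_{\tau_j}(y)V_j(s,y)\,W(\ud s,\ud y).
\]
By It\^o's formula for $\Norm{M^K}^2$, for $k\ge1$ and finite $s\in[\tau_k,\tau_{k+1}]$,
\begin{equation}\label{E:ito}
\left\langle M^K_s,M^K_{\tau_k}\right\rangle_{L^2(\R)}=\Norm{M_0^K}^2+\frac K\pi A_k^2+2\sum_{j<k}X^{K,j}_s+\widetilde X^{K,k}_s .
\end{equation}
The next lemma collects all the probabilistic estimates for one epoch in a single random variable.

\begin{lemma}\label{L:zeta}
There are $\calF_{\tau_{j+1}}$-measurable variables $\zeta_j\ge1$, with $\E[\zeta_j^q|\calF_{\tau_j}]\le C_q$ for all $q\ge1$, such that on $\{\tau_j<\infty\}$, for all $N,K,D\in\{1,2,4,\dots\}$ and $t\ge0$,
\begin{align}
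\Big(\int_0^\infty\Norm{V_j}^p\Big)^{1/p}&\le\zeta_jA_j,\label{E:z1}\\
\Big(\int_{\tau_j}^{\tau_j+D}\Norm{P_N^\perp I[V_j]}^2\Big)^{1/2}&\le\zeta_jA_j(ND)^\e(D^a/N)^{\kappa/2},\label{E:z2}\\
\big\|M^K_{t\wedge\tau_{j+1}}-M^K_{t\wedge\tau_j}\big\|&\le\zeta_jA_jK^{1/2+\e},\label{E:z3}\\
|X_t|&\le\zeta_jK^\e A_j^2\left(1+\langle X\rangle_t/A_j^4\right)^{1/2+\e},\label{E:z4}
\end{align}
where $X$ is $X^{K,j}$ or $\widetilde X^{K,j}$. The constants $C_q$ do not depend on $j$ or $A_0$.
\end{lemma}

\begin{proof}
In each inequality, divide the left side by the right side with $\zeta_j$, $(ND)^\e$ and $K^\e$ omitted. We claim that each ratio has conditional moments, given $\calF_{\tau_j}$, bounded uniformly in $N$, $K$ and $D$.

For \eqref{E:z1} this is Proposition \ref{P:occ}. In \eqref{E:z2}, the function $P_N^\perp I[V_j](\tau_j+\cdot)$ is the terminal value of a martingale in $L^2([0,D]\times\R)$ which runs from $\tau_j$ to $\tau_{j+1}$. By \eqref{E:h1} its quadratic variation is at most $CA_j^2(D^a/N)^\kappa$, so the BDG inequality applies. The martingale in \eqref{E:z3} has quadratic variation at most $4KA_j^2/\pi$, and the same argument applies. For \eqref{E:z4}, write $X_t/A_j^2=B_{\langle X\rangle_t/A_j^4}$ with $B$ a Brownian motion independent of $\calF_{\tau_j}$, and use that $\sup_r|B_r|(1+r)^{-1/2-\e}$ has all moments.

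Now let $\zeta_j$ be $1$ plus the sum of all the ratios, with the respective weights $1$, $(ND)^{-\e}$, $K^{-\e}$ and $K^{-\e}$. These weights are summable over dyadic values.
\end{proof}

We add a constant to $\zeta_0$ so that $\Norm{\varphi u_0}+\Norm{\varphi u_1}\le\zeta_0A_0$. From now on, the moment bounds are used only for $j\ge1$. The main step is the following pathwise bound.

\begin{proposition}\label{P:epoch}
Let $\vartheta=2^{1/4}$. There is a constant $C_0\ge1$, independent of $A_0$, such that for all $k\ge1$, almost surely on $\{\tau_k<\infty\}$,
\[
\ell_k\le\max\left\{C_0,\ \max_{j<k}\vartheta^{j-k}\ell_j,\ \max_{j\le k}\big(\vartheta^{j-k}\zeta_j\big)^{1/\e}\right\}.
\]
\end{proposition}

\begin{proof}
Let $\ell\ge1$ be a finite number such that $\ell\le\ell_k$ and
\[
\ell_j\le\ell\,\vartheta^{k-j}\quad(j<k),\qquad\zeta_j\le\ell^\e\vartheta^{k-j}\quad(j\le k).
\]
It suffices to show that $\ell$ is bounded by a constant. Put $t=\tau_k+\ell$ and $A=A_k$, so that $\calQ(t)\le4A^2$. Choose powers of two
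\[
N\asymp\ell^{a+\eta},\qquad K\asymp\ell^{a+2\eta}.
\]
By \eqref{E:eta}, both are at most $C\ell$. We write $d=k-j$, so that $A_j=2^{-d}A$.

\emph{Step 1: the high frequencies of $U$ are small.} Let $H=\int_0^t\Norm{P_N^\perp U}^2$. For each $j\le k$ there is a power of two $D_j$ with $t-\tau_j\le D_j\le C\ell\vartheta^d$. Since $\kappa\ge1$ and $a\kappa\le1$,
\[
(D_j^a/N)^{\kappa/2}\le C\vartheta^{d/2}\ell^{-\eta/2},\qquad(ND_j)^\e\le C\vartheta^{d/2}\ell^{2\e}.
\]
On $[0,t]$ we have $I[V]=\sum_{j\le k}I[V_j]$. So Lemma \ref{L:local} (ii) and \eqref{E:z2} give
\begin{equation}\label{E:Hbd}
H^{1/2}\le C\ell^{3\e-\eta/2}A\sum_{d\ge0}2^{-d}\vartheta^{2d}+\frac{CA}N\le C\ell^{3\e-\eta/2}A .
\end{equation}
In the same way, \eqref{E:z3} gives
\begin{equation}\label{E:S}
S:=\sup_{s\le t}\Norm{M^K_s}\le C\ell^{2\e}K^{1/2}A .
\end{equation}

\emph{Step 2: the martingale terms in \eqref{E:ito} are negligible.} By \eqref{E:rho} we have $\varsigma\le C\Norm{V(s)}$ and $\Norm{U(s)}\le C\Norm{V(s)}$. Hence, by \eqref{E:rho} and \eqref{E:bern},
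\[
V(s,y)^2\le CN\Norm{V(s)}^2+C\left|P_N^\perp U(s,y)\right|^2 .
\]
Also $M^K_s(y)^2\le KS^2$ for $s\le t$, again by \eqref{E:bern}. Let $X$ be $X^{K,j}$ or $\widetilde X^{K,j}$ with $j\le k$. We obtain the two bounds
\[
\langle X\rangle_t\le CS^2(NA^2+KH)\le C\ell^{10\e-\eta}K^2A^4,\qquad
\langle X\rangle_t\le4KS^2A_j^2\le C\ell^{4\e}4^{-d}K^2A^4 .
\]
Their geometric mean gives $\langle X\rangle_t\le C\ell^{7\e-\eta/2}2^{-d}K^2A^4$. Inserting this in \eqref{E:z4}, we get
\begin{align*}
\sup_{s\le t}|X_s|&\le C\ell^{2\e}\vartheta^d\left(4^{-d}A^2+2^{4\e d}\,2^{-d/2}\ell^{4\e-\eta/4}K^{1+2\e}A^2\right)\\
&\le C2^{-d/8}\ell^{8\e-\eta/4}KA^2 .
\end{align*}
This is summable in $d$, and $8\e<\eta/4$. If $\ell$ exceeds a suitable constant, \eqref{E:ito} therefore yields
\begin{equation}\label{E:low}
\left\langle M^K_s,M^K_{\tau_k}\right\rangle_{L^2(\R)}\ge KA^2/4\qquad\text{for all $s\in[\tau_k,t]$.}
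\end{equation}

\emph{Step 3: conclusion.} By H\"older's inequality and \eqref{E:z1},
\[
\int_0^t\Norm{V}\le\sum_{j\le k}(\ell\vartheta^d)^\eta\zeta_jA_j\le C\ell^{\eta+\e}A .
\]
Average \eqref{E:low} against $\ell^{-1}\varrho((s-\tau_k)/\ell)$, and apply Lemma \ref{L:local} (i) and \eqref{E:S}:
\[
KA^2/4\le S\cdot CK^2\ell^{-\gamma}\ell^{\eta+\e}A\le C\ell^{3\e+\eta-\gamma}K^{5/2}A^2 .
\]
By \eqref{E:eta}, $\ell^{\gamma-\eta-3\e}\le CK^{3/2}\le C\ell^{\gamma-2\eta}$. Since $\eta>3\e$, this bounds $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:growth}]
Put $w_j=C_0\zeta_j^{1/\e}$. On $\{\tau_1<\infty\}$, Proposition \ref{P:epoch} and induction show that every $\tau_k$ is finite and that
\[
\ell_k\le\max\left\{\vartheta^{-k}\ell_0,\ \max_{j\le k}\vartheta^{j-k}w_j\right\}.
\]
Hence $\tau_{k+1}\le C(\ell_0+\sum_{j\le k}w_j)$. For $j\ge1$, $w_j$ is $\calF_{\tau_{j+1}}$-measurable and $\E[w_j^2|\calF_{\tau_j}]\le C$. By the strong law for martingale differences, $\limsup_k\tau_k/k\le C_*$ almost surely on $\{\tau_1<\infty\}$, where $C_*$ depends only on $\beta$ and $\rho$. Since $\calQ(\tau_k)=4^kA_0^2$ and $\calQ$ is nondecreasing,
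\begin{equation}\label{E:Q}
\liminf_{t\to\infty}\frac1t\log\calQ(t)\ge\frac{\log4}{C_*}
\end{equation}
on this event. Letting $A_0\downarrow0$ along a sequence, we get \eqref{E:Q} almost surely on $\{\calQ(\infty)>0\}$. On $\{\calQ(\infty)=0\}$, both $u$ and $M-M_0$ vanish, so \eqref{E:volt} would force $u_0=u_1=0$. Thus \eqref{E:Q} holds almost surely.

Finally, by \eqref{E:mom} there is $L=L(\beta,\rho)\ge1$ such that
\[
\int_0^\infty\ud s\int_{|x|>Ls}\ud x\;U(s,x)^2
\]
has finite expectation. So by \eqref{E:rho}, almost surely,
\[
\calQ(t)\le O(t)+C\int_0^{Lt}\!\!\int_{-Lt}^{Lt}u(s,x)^2\,\ud x\,\ud s\qquad\text{as $t\to\infty$.}
\]
The theorem follows with $\Lambda_*=(\log2)/(LC_*)$.
\end{proof}

\section{Proof of Theorem \ref{T:linear}}\label{S:linear}

In this section $\rho(u)=\lambda u$ and $J_0(t)=u_0+u_1t$. By the symmetry of $W$ we may assume $\lambda>0$. For space-time points $z=(s,y)$ and $z'=(s',y')$, define
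\begin{equation}\label{E:Z}
Z(z,z')=G(z'-z)+\sum_{k\ge1}\lambda^k\int G(z_1-z)G(z_2-z_1)\cdots G(z'-z_k)\,W(\ud z_1)\cdots W(\ud z_k).
\end{equation}
The integrals are automatically ordered in time. By \eqref{E:Lk} and hypercontractivity,
\begin{equation}\label{E:Zmom}
\Norm{Z(z,z')}_p\le C_pe^{C_p(s'-s)}G(z'-z).
\end{equation}
We also allow $z$ to be a symbol $o$, placed at time $0$, with $G(z'-o):=J_0(s')1_{\{s'>0\}}$. Then $Z(o,z')=u(z')$ is the chaos expansion of the solution.

A \emph{cell} is a square $[s,s+1]\times[y,y+1]$ with $s\ge0$. We write $Q_{k,j}=[k,k+1]\times[j,j+1]$. A \emph{source} $A$ is either $o$ or a cell. A \emph{target} $B$ is either a point or a cell. We denote by $Z(A,B)$ the $L^2$ norm of $Z$ on $A\times B$, with no integration over $o$ or over a point. In the same way, $G(A,B)$ is the norm of the first term in \eqref{E:Z}.

The kernel $Z$ has no fixed sign. The next result shows that cancellations cost only a bounded factor per unit of time. Its proof uses a small ball estimate, Lemma \ref{L:small}, which is postponed to the end of the section.

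\begin{proposition}\label{P:glue}
(i) Suppose that $G(A,B)>0$ and that $A$ and $B$ lie in a time interval of length $t\ge1$. Then
\[
\Norm{Z(A,B)}_0\ge e^{-Ct}G(A,B),\qquad\Norm{\log Z(A,B)-\E\log Z(A,B)}_q\le C_q\sqrt t\quad(q\ge2).
\]
(ii) Let $Q=[r,r+1]\times[y,y+1]$ and $Q'=Q+(2,0)$. Suppose that $A$ lies at times $\le r$ and $B$ at times $\ge r+3$. Then for every $p\ge0$,
\[
\Norm{Z(A,B)}_p\ge c_p\Norm{Z(A,Q)}_p\Norm{Z(Q',B)}_p .
\]
The constants depend only on $\beta$, $\lambda$ and their subscripts.
\end{proposition}

\begin{proof}
Let $\Delta$ be a time interval of length at most $3$. Write $\E_\Delta$ for the expectation over the noise in $\Delta\times\R$, with the rest of the noise frozen. Let $F$ be the restriction of $Z$ to $A\times B$, regarded as a vector in a Hilbert space, so that $|F|=Z(A,B)$. Put $\sigma_\Delta=(\E_\Delta|F|^2)^{1/2}$.

Group the terms in \eqref{E:Z} by the number of integration points in $\Delta\times\R$. This gives the chaos expansion $F=\sum_kF_k$ under $\E_\Delta$. For $k\ge1$,
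\[
F_k=\lambda^k\int_{(\Delta\times\R)^k}f(z_1)\otimes g(z_k)\prod_{i=1}^{k-1}G(z_{i+1}-z_i)\;W(\ud z_1)\cdots W(\ud z_k).
\]
Here $f(z)$ is $Z(\cdot,z)$ on $A$ and $g(z)$ is $Z(z,\cdot)$ on $B$, both computed with the noise in $\Delta\times\R$ switched off. For $k\ge2$, by \eqref{E:Lk},
\begin{equation}\label{E:Fk}
\E_\Delta|F_k|^2=\lambda^{2k}\iint_{(\Delta\times\R)^2}|f(z)|^2\calL_{k-2}(z'-z)|g(z')|^2\,\ud z\,\ud z'\le\frac{C^k\,\E_\Delta|F_2|^2}{\Gamma((k-1)\theta)} .
\end{equation}
The constant does not depend on $f$ and $g$. Hence, for every $L\ge1$,
\begin{equation}\label{E:an}
\sum_{k\ge0}L^k\left(\E_\Delta|F_k|^2\right)^{1/2}\le C_L\sigma_\Delta .
\end{equation}
Hypercontractivity and Lemma \ref{L:small} now give, on $\{\sigma_\Delta>0\}$,
\begin{equation}\label{E:equiv}
\E_\Delta\big|\log|F|-\log\sigma_\Delta\big|^q\le C_q,\qquad\left(\E_\Delta|F|^p\right)^{1/p}\asymp\sigma_\Delta\quad(p>0).
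\end{equation}
All this remains true if the noise after $\Delta$ is switched off, since that only changes $g$.

(i) Divide the time interval into at most $2t$ intervals $\Delta_i=[s_i,s_{i+1}]$ of length at most one, and let $F^{(i)}=\E[F|\calF_{s_i}]$. Then $|F^{(0)}|=G(A,B)$ and $\E_{\Delta_i}|F^{(i+1)}|^2\ge|F^{(i)}|^2$. By \eqref{E:equiv} applied to $F^{(i+1)}$,
\[
\E\log|F^{(i+1)}|\ge\E\log|F^{(i)}|-C .
\]
This proves the first bound and shows that $\log|F|$ is integrable. Next let $e_i=\log|F|-\log\sigma_{\Delta_i}$. Since $\sigma_{\Delta_i}$ does not depend on the noise in $\Delta_i\times\R$,
\[
\E[\log|F|\,|\calF_{s_{i+1}}]-\E[\log|F|\,|\calF_{s_i}]=\E[e_i|\calF_{s_{i+1}}]-\E[e_i|\calF_{s_i}].
\]
By \eqref{E:equiv}, these martingale differences are bounded in $L^q(\Omega)$. Burkholder's inequality gives the second bound.

(ii) Take $\Delta=[r,r+3]$, and let $\widetilde F=Z|_{A\times Q}\otimes Z|_{Q'\times B}$. The two factors depend on the noise in disjoint time intervals. So the $k$-th chaos component $\widetilde F_k$ is an orthogonal sum of $k+1$ terms, indexed by the number $i$ of integration points in the first factor.

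Write out $\calL_k$ in \eqref{E:Fk}, so that $\E_\Delta|F_{k+2}|^2$ becomes an integral over $k+2$ points. Up to a factor $\lambda^4$, the squared norm of the $i$-th term is the same integral, restricted to $z_{i+1}\in Q$ and $z_{i+2}\in Q'$, with the factor $G(z_{i+2}-z_{i+1})^2$ removed. By \eqref{E:G}, this factor is at least $c$ on $Q\times Q'$. Thus
\[
\E_\Delta|\widetilde F_k|^2\le C(k+1)\E_\Delta|F_{k+2}|^2 .
\]
By \eqref{E:an} and hypercontractivity, $\E_\Delta|\widetilde F|^p\le C\sigma_\Delta^p$ for all $p>0$. Then \eqref{E:equiv} gives
\[
\E_\Delta|\widetilde F|^p\le C\,\E_\Delta|F|^p,\qquad\E_\Delta\log|\widetilde F|\le C+\E_\Delta\log|F| .
\]
Take expectations, and use that $|\widetilde F|=Z(A,Q)Z(Q',B)$ is a product of independent variables.
\end{proof}

With the constants $c_p$ of Proposition \ref{P:glue} (ii), define
\[
\Lambda_p:=\sup_{k\ge1,\ j\in\mathbb Z}\frac1{k+2}\log\left(c_p\Norm{Z(Q_{0,0},Q_{k,j})}_p\right),\qquad p\ge0 .
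\]
These numbers are finite by \eqref{E:Zmom}, and they do not depend on the initial data. Put $\Lambda_p^+=\max(\Lambda_p,0)$ and
\[
Y(t):=\left(\int_0^t\!\!\int_\R u(s,y)^2e^{-|y|/t}\,\ud y\,\ud s\right)^{1/2}.
\]

\begin{proposition}\label{P:limits}
(i) For $p\ge0$, $\liminf_{t\to\infty}t^{-1}\log\Norm{u(t,0)}_p\ge\Lambda_p$.\\
(ii) For $p>0$ and $t\ge2$, $\Norm{u(t,0)}_p\le t^Ce^{\Lambda_p^+t}$.\\
(iii) For $\delta>0$, $P\big(Y(t)+|u(t,0)|>e^{(\Lambda_0^++\delta)t}\big)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
(i) By stationarity, $x_s=\Norm{Z(o,Q_{s,j})}_p$ does not depend on $j$, and $x_0>0$ by Proposition \ref{P:glue} (i). Fix $k\ge1$ and $j\in\mathbb Z$. Proposition \ref{P:glue} (ii) gives
\[
x_{s+k+2}\ge c_p\Norm{Z(Q_{0,0},Q_{k,j})}_p\,x_s .
\]
Given a large $t$, choose a multiple $s$ of $k+2$ with $t-s\in[4,k+6]$. By both parts of Proposition \ref{P:glue},
\[
\Norm{u(t,0)}_p\ge c_px_s\Norm{Z(Q_{s+2,0},(t,0))}_p\ge c(k,p)\,x_s .
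\]
Let $t\to\infty$, and then take the supremum over $k$ and $j$.

(ii) and (iii). We pass from cells to the point $(t,0)$ in three steps.

\emph{Step 1.} Let
\[
Y'(t)^2=\iint_{([0,t]\times\R)^2}Z(z,z')^2e^{-|y'|/t}\,\ud z\,\ud z' .
\]
By \eqref{E:Zmom} and \eqref{E:G}, the part of this integral where $|y'|>t^3$ or $|y-y'|>t^3$ is bounded in every $L^q(\Omega)$, uniformly in $t\ge2$. The rest of the domain is covered by at most $Ct^8$ pairs $(Q,Q')$ of cells with integer corners. Each pair satisfies $\Norm{Z(Q,Q')}_p\le Ce^{\Lambda_p^+t}$. This follows from the definition of $\Lambda_p$, or from \eqref{E:Zmom} if the two cells have the same time interval. Therefore
\begin{equation}\label{E:Yp}
\Norm{Y'(t)}_p\le t^Ce^{\Lambda_p^+t}\quad(p>0),\qquad P\big(Y'(t)>e^{(\Lambda_0^++\delta)t}\big)\to0\quad(\delta>0).
\end{equation}
For the second claim we used Proposition \ref{P:glue} (i) with $q>16$ and a union bound.

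Both properties in \eqref{E:Yp} pass from a variable $Y'$ to any variable bounded by $t^C+|M_\infty|$, where $M$ is a continuous Hilbert space valued martingale with $M_0=0$ and $\langle M\rangle_\infty\le t^C(Y')^2$. For the first property this is the BDG inequality. For the second, use the stopping time bound
\[
P(|M_\infty|>r)\le s^2/r^2+P(\langle M\rangle_\infty>s^2).
\]

\emph{Step 2.} Separating the earliest integration point in \eqref{E:Z}, we have
\[
u(z')=J_0(s')+\lambda\int_{\R_+\times\R}J_0(s)Z(z,z')\,W(\ud z).
\]
This is an It\^o integral for the time-reversed filtration. As a martingale with values in $L^2([0,t]\times\R,e^{-|y'|/t}\ud z')$, it has quadratic variation at most $Ct^2Y'(t)^2$. So $Y(t)$ satisfies \eqref{E:Yp}.

\emph{Step 3.} Let $\Delta=[t-1,t]$, $z_*=(t,0)$ and $f(z)=\E[u(z)|\calF_{t-1}]$. Then
\[
\sigma_\Delta^2=\E_\Delta u(z_*)^2=f(z_*)^2+\int_{\Delta\times\R}f(z)^2\,\calK(z_*-z)\,\ud z,\qquad\calK=\sum_{k\ge0}\lambda^{2k+2}\calL_k .
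\]
Thus $\sigma_\Delta$ is a Hilbert norm of $f$, and $f-J_0$ is the stochastic integral in \eqref{E:mild} taken up to time $t-1$. By \eqref{E:Lk}, $\calK\le CG^2$ for times at most one. In this norm, the quadratic variation is therefore at most
\[
C\int_{[0,t-1]\times\R}u(z)^2\,(G^2+G^2\star G^2)(z_*-z)\,\ud z\le t^CY(t)^2 .
\]
Here we used \eqref{E:Lk} and the bound $G(r,y)^2\le t^Ce^{-|y|/t}$ for $1\le r\le t$. So $\sigma_\Delta$ satisfies \eqref{E:Yp}, and by \eqref{E:equiv} so does $|u(t,0)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:linear}]
By stationarity we may take $x=0$.

(1) Theorem \ref{T:growth} and Proposition \ref{P:limits} (iii) give $\Lambda_0^+\ge\Lambda_*$. Hence $\Lambda:=\Lambda_0$ is positive. For large $t$ we have $J_0(t)\ne0$, so Proposition \ref{P:glue} (i) gives the fluctuation bound. Combined with Proposition \ref{P:limits} (iii), this bound shows that
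\[
\limsup_{t\to\infty}t^{-1}\E\log|u(t,0)|\le\Lambda .
\]
Proposition \ref{P:limits} (i) gives the matching lower bound. Convergence in $L^q(\Omega)$ follows, and the Borel--Cantelli lemma with $q=4$ gives the almost sure statement.

(2) Since $\Norm{u(t,0)}_p\ge\Norm{u(t,0)}_0$, Proposition \ref{P:limits} (ii) implies $\Lambda_p^+\ge\Lambda>0$. Then parts (i) and (ii) of that proposition give $m_p=p\Lambda_p$. They also give
\begin{equation}\label{E:poly}
\Norm{u(t,0)}_p\le t^Ce^{m_pt/p},\qquad t\ge2 .
\end{equation}
The exponents do not depend on the initial data, so from now on $u_0=1$ and $u_1=0$. By the scaling of $G$ and $W$, the law of $u(t,0)$ then depends only on $\lambda^{2/\theta}t$. This gives the dependence on $\lambda$.

(3) Let $\mu>0$ be such that $\lambda^2e^{-\mu s}G(s,y)^2$ is a probability density on $\R_+\times\R$. Let $(T_k,X_k)$ be the random walk started at $(0,0)$ with this step density. By \eqref{E:Z},
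\[
\E u(t,0)^2=\sum_{k\ge0}\E\left[e^{\mu T_k};\,T_k\le t\right]\le C(1+t)e^{\mu t},
\]
so $m_2\le\mu$. (In fact $m_2=\mu$ by \cite{CGS}.) We claim that $2m_p/p>\mu$ for every $p>2$.

Put $R=t^{3/5}$, $\delta=t^{-4/5}$ and $h=\delta1_{[0,t]\times[-R,R]}$. Then $\iint h^2=2$. Let $u^h$ be the solution driven by $\dot W+h$. By the Cameron--Martin formula and H\"older's inequality,
\begin{equation}\label{E:CM}
\E u^h(t,0)^2=\E\left[u(t,0)^2e^{W(h)-1}\right]\le C_p\Norm{u(t,0)}_p^2 .
\end{equation}
The chaos expansion of $u^h$ is obtained from \eqref{E:Z} by replacing $J_0$ and $G$ by their Neumann series for the potential $\lambda h$. All terms of these series are nonnegative. So $J_0^h\ge1$ and
\[
G^h(z,z')\ge G(z'-z)+\lambda\int G(w-z)h(w)G(z'-w)\,\ud w .
\]
Let $\Pi=[1,2]\times[-1,1]$. By \eqref{E:G}, for $z,z'\in[0,t]\times[-R+1,R-1]$,
\[
G^h(z,z')^2\ge G(z'-z)^2\left(1+c\delta1_\Pi(z'-z)\right).
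\]
Let $N_k$ be the number of steps among the first $k$ that fall in $\Pi$. Reading the chaos expansion backwards from $(t,0)$, we get
\[
\E u^h(t,0)^2\ge\sum_{k\ge0}\E\left[e^{\mu T_k}(1+c\delta)^{N_k};\ T_k\le t,\ \max_{i\le k}|X_i|\le R-1\right].
\]
Keep only the last index $k$ with $T_k\le t$. The time steps have exponential tails, and the space steps are centered with finite variance. So, with probability tending to one, this index satisfies
\[
t-T_k\le t^{1/8},\qquad N_k\ge ct,\qquad\max_{i\le k}|X_i|\le R-1 .
\]
Hence $\E u^h(t,0)^2\ge\exp(\mu t+ct^{1/5})$ for large $t$. By \eqref{E:CM} and \eqref{E:poly}, this is impossible if $2m_p/p\le\mu$. The claim follows, and so $m_p/p>m_2/2$ for all $p>2$.

Finally, $p\mapsto m_p$, extended by $0$ at $p=0$, is convex. Thus $m_p/p$ is nondecreasing. If $m_p/p=m_q/q$ with $2\le p<q$, then $m$ is linear on $[0,q]$, and $m_q/q=m_2/2$. We have just excluded this.
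\end{proof}

It remains to prove the small ball estimate used in Proposition \ref{P:glue}.

\begin{lemma}\label{L:small}
Let $F=\sum_{k\ge0}F_k$ be the chaos expansion of a functional of a white noise, with values in a real separable Hilbert space. If $\Norm{F}_2=1$ and $\sum_k3^k\Norm{F_k}_2\le L$, then $\E\big|\log|F|\big|^q\le C(L,q)$ for all $q\ge1$.
\end{lemma}

\begin{proof}
We first recall a form of Cartan's estimate. Let $f$ be analytic with $|f|\le1$ on the rectangle $\mathcal D=\,]-1,2\pi+1[\,\times\,]-\frac12,\frac12[$, and let $\phi_0\in[0,2\pi]$. Then
\begin{equation}\label{E:cartan}
\Norm{\log|f|}_{L^q([0,2\pi])}\le C_q\big|\log|f(\phi_0)|\big| .
\end{equation}
Indeed, $-\log|f|$ is the sum of a nonnegative harmonic function and of the Green functions $g_{\mathcal D}(\cdot,w)$ over the zeros $w$ of $f$. The harmonic part, and each Green function whose pole is at distance at least $1/4$ from $[0,2\pi]$, satisfy the inequality by Harnack's inequality. The other Green functions are bounded in $L^q([0,2\pi])$ and bounded below on $[0,2\pi]$, uniformly in the pole.

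Let $\pi(s)=P(|F|<e^{-s})$. It suffices to show that $\pi(s)$ decays faster than every power of $s$, with constants depending only on $L$ and the power. By hypercontractivity, $\Norm{F}_4\le L$. So the Paley--Zygmund inequality gives $\pi(s)\le1-c_0$ for $s\ge1$, where $c_0=c_0(L)\in\,]0,1[$.

Let $W$ and $W'$ be independent copies of the noise, and put $F(\phi)=F(W\cos\phi+W'\sin\phi)$. Each $F(\phi)$ has the law of $F$, and $F(0)$ and $F(\pi/2)$ are independent. The function $F_k(\phi)$ is a trigonometric polynomial of degree at most $k$, and the expected sum of the squared norms of its coefficients is $\Norm{F_k}_2^2$. Since $e^{k/2}\sqrt{2k+1}\le3^k$, the function $F(\phi)$ has a version that is analytic on $\mathcal D$, and $\E\sup_{\mathcal D}|F(\phi)|\le L$.

Let $r\ge1$. Outside an event of probability at most $Le^{-r}+\pi(r)^2$, we have $\sup_{\mathcal D}|F(\phi)|\le e^r$, and $|F(\phi_0)|\ge e^{-r}$ for some $\phi_0\in\{0,\pi/2\}$. Apply \eqref{E:cartan} to
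\[
f(\phi)=e^{-r}\langle F(\phi),F(\phi_0)\rangle/|F(\phi_0)| .
\]
The set of $\phi\in[0,2\pi]$ with $|F(\phi)|<e^{-s}$ then has measure at most $C_q(r/s)^q$. Averaging over $\phi$, we obtain
\[
\pi(s)\le\pi(r)^2+Le^{-r}+C_q(r/s)^q .
\]
Fix $b\ge1$, and take $s=r^{3/2}$ and $q=4b+2$. There is $r_0=r_0(L,b)\ge4$ such that
\[
\pi(r^{3/2})\le\pi(r)^2+\tfrac{c_0}2r^{-2b}\le\left(1+\tfrac{c_0}2\right)\max\left(\pi(r),r^{-b}\right)^2\qquad\text{for $r\ge r_0$.}
\]
Let $r_i=r_0^{(3/2)^i}$ and $\omega=(1+c_0/2)(1-c_0)<1$. Since $2r_i^{-2b}\le r_{i+1}^{-b}$, induction gives
\[
\pi(r_i)\le\max\left(r_i^{-b},\ \frac{\omega^{2^i}}{1+c_0/2}\right)\le C(L,b)\,r_i^{-b}.
\]
By monotonicity, $\pi(s)\le C(L,b)s^{-2b/3}$ for $s\ge r_0$. As $b$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
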